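\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx,fullpage,url}
\DeclareMathOperator{\KS}{\mathit{C}}
\newcommand{\cnd}{\,|\,}
\newtheorem{thm}{Theorem}
\begin{document}

\title{A one-dimensional argument for\\ prescribed conditional complexities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Romashchenko and Shen proved that for a given string $x$ one can find a string $y$ with $\KS(x\cnd y)=n+O(1)$ and $\KS(y\cnd x)=m+O(1)$, under mild restrictions on $m$ and $n$. Their proof applies a winding number argument to a two-parameter family of strings.

We give a short proof of the same theorem in which no winding numbers are needed. We construct a sequence of strings $y$ that all satisfy the first equation. Along this sequence $\KS(y\cnd x)$ moves in bounded steps, and it remains to stop when it reaches~$m$.
\end{abstract}

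\section{Introduction}

Strings with prescribed Kolmogorov complexities\footnote{We fix an optimal interpreter $U$ and call $p$ a \emph{program for $x$ given $w$} if $U(p,w)=x$. The plain complexity $\KS(x\cnd w)$ is the least length $|p|$ of such a program, and $\KS(x)=\KS(x\cnd\Lambda)$, where $\Lambda$ is the empty string. Integers and tuples are identified with strings by computable bijections. Logarithms are binary. Apart from immediate consequences of the definition, the proof of Theorem~\ref{thm:main} uses one textbook fact, the Kolmogorov--Levin formula $\KS(a,b)=\KS(a)+\KS(b\cnd a)+O(\log(\KS(a,b)+2))$; see~\cite[Section~2.8]{li-vitanyi}.}
are often easy to construct if logarithmic errors are tolerated, and much harder to construct if the errors must be bounded. A typical problem is this: \emph{given a string $x$ and integers $m,n$, find a string $y$ such that $\KS(x\cnd y)=n+O(1)$ and $\KS(y\cnd x)=m+O(1)$}.

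M.~Vyugin~\cite{vyugin} solved it by a game argument for $m=n$ and $\KS(x)\ge 2n+O(1)$; see~\cite{msv} for an extension to several strings. Romashchenko and Shen~\cite[Theorem~1]{rs} allowed $m\ne n$ and lowered the threshold to $n+O(\log n)$, assuming that $m$ and $\KS(x)$ are polynomial in $n$ and that $m$ is not too small. We give a simpler proof of their theorem.

To see where the difficulty lies, consider the two equations separately. For the first one it is natural to erase the last $n$ bits of a shortest program for $x$. For the second one it is enough to take $m$ random bits. If $y$ is the pair of these two strings, both equations hold, but only with logarithmic precision: the lengths of the two parts carry information, so each part disturbs the equation handled by the other. In~\cite{rs} both lengths are therefore allowed to vary. This gives a mapping from a rectangular grid to the plane. One estimates it on the four sides of the rectangle, checks that the image of the boundary winds around $(n,m)$, and appeals to a discrete form of the non-contractibility of the circle.

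We keep the two ingredients of~\cite{rs}, but choose the random bits \emph{first}, and then truncate a shortest program for $x$ \emph{given these bits and $n$}. The first equation then holds automatically. Only one parameter is left, the number of random bits, and it is found by the elementary observation that serves as the opening example in~\cite{rs}: a sequence with bounded steps that crosses some level must come close to it.

The remaining tools are standard. The first shortest program for $x$ to be discovered is determined by $x$ and its length (see, e.g.,~\cite{bs}), and a saving of $d$ bits outweighs the $O(\log d)$ bits needed to specify $d$ (see, e.g.,~\cite[Lemma~5]{milovanov}).

\section{The Romashchenko--Shen theorem and its proof}

\begin{thm}[Romashchenko and Shen]\label{thm:main}
For each polynomial $P$ there is a constant $c$ with the following property. If a string $x$ and integers $m,n$ satisfy
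\begin{itemize}
\item $n+c\log n\le\KS(x)\le P(n)$,
\item $c\log n\le m\le P(n)$,
\end{itemize}
then $|\KS(x\cnd y)-n|\le c$ and $|\KS(y\cnd x)-m|\le c$ for some string $y$.
\end{thm}

\noindent
\emph{Remark:} In the proof the constants in $O(1)$ are absolute, and those in $O(\log n)$ depend only on~$P$. None of them depends on $c$, which is chosen last.

\begin{proof}
If $n=1$, then $m$ and $\KS(x)$ are at most $P(1)$, and $y=\Lambda$ works for large $c$. So let $n\ge2$. There are fewer than $2^m$ programs shorter than $m$, so we can fix an $m$-bit string $r$ with $\KS(r\cnd x)\ge m$. For each prefix $z$ of $r$ put
$$
l_z=\KS(x\cnd n,z).
$$
The pair $(x,r)$ can be described by the numbers $m,n,|z|$, the string $r$, and a shortest program for $x$ given $(n,z)$. Together with the Kolmogorov--Levin formula this gives
$$
\KS(x)+m-O(\log n)\le\KS(x,r)\le m+l_z+O(\log n).
$$
Hence $l_z\ge\KS(x)-O(\log n)\ge n$ if $c$ is large enough.

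Run all programs of length $l_z$ in parallel on input $(n,z)$, in a fixed computable way, and take the first one that outputs $x$. Erase its last $n$ bits and call the result $u_z$. Our candidates for $y$ are the triples
$$
y_z=(n,z,u_z).
$$

\emph{Every candidate satisfies $\KS(x\cnd y_z)=n+O(1)$.} Given $y_z$, the $n$ erased bits suffice to compute~$x$, which proves the upper bound. For the lower bound, let $q$ be a program for $x$ given $y_z$ of length $n-d$, where $d\ge1$. Consider the concatenation $\bar d\,q\,u_z$, where $\bar d$ is a self-delimiting code for $d$ of length $2\log d+O(1)$. Knowing $(n,z)$, we can read $d$ from this string, split off the next $n-d$ bits to get $q$ and $u_z$, and run $q$ on $(n,z,u_z)$ to get $x$. By the definition of $l_z$,
$$
l_z\le 2\log d+(n-d)+(l_z-n)+O(1).
$$
Thus $d\le2\log d+O(1)$, so $d=O(1)$.

\smallskip
\emph{Some candidate satisfies $\KS(y_z\cnd x)=m+O(1)$.} When $x$ is known, the triples $(n,z,u_z)$ and $(n,z,l_z)$ can be computed from each other: in one direction $l_z=|u_z|+n$, and in the other we repeat the search that defined $u_z$. Therefore
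\begin{equation}\label{eq:key}
\KS(y_z\cnd x)=f(z)+O(1),\qquad\text{where}\quad f(z)=\KS(n,z,l_z\cnd x).
\end{equation}
Let us follow $f(z)$ as $z$ grows from $\Lambda$ to $r$.
\begin{itemize}
\item At the start $l_\Lambda\le\KS(x)+O(1)$, so $f(\Lambda)=O(\log n)$. Thus $f(\Lambda)\le m$ if $c$ is large enough.
\item Appending a bit to $z$ changes $l_z=\KS(x\cnd n,z)$ by $O(1)$. The new triple $(n,z,l_z)$ is obtained from the old one by specifying this bit and this change, so $f$ grows by at most $O(1)$.
\item At the end the triple contains $r$, so $f(r)\ge\KS(r\cnd x)-O(1)\ge m-O(1)$.
\end{itemize}
Take the longest prefix $z$ with $f(z)\le m$. Either $z=r$, or $f$ exceeds $m$ at the next prefix. In both cases $f(z)\ge m-O(1)$. By~\eqref{eq:key}, the string $y=y_z$ is as required, once $c$ exceeds the constants in the two estimates.
\end{proof}

\section{Why one dimension is enough}

The topological proof needs both conditional complexities to change slowly, and it achieves this by using candidates that differ from their neighbors in one bit. Our neighboring candidates need not resemble each other, since one more bit in $z$ may lead to a completely different shortest program. This does no harm to $\KS(x\cnd y_z)$, which is determined for each $z$ separately by the minimality of the program. It does no harm to $\KS(y_z\cnd x)$ either: by~\eqref{eq:key}, only the \emph{length} of the program matters there, and the length does change slowly. This reasoning relies on having $x$ in the condition, and we make no claim about the later theorems of~\cite{rs}, where one condition has to decrease the complexities of several strings.

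\smallskip
\noindent
\emph{Remark:} For $m=n$ the upper bound on $\KS(x)$ can be dropped, just as in~\cite{rs}, because the remaining range is covered by Vyugin's earlier theorem~\cite{vyugin}. That theorem gives a constant $c_0\ge0$ such that, whenever $\KS(x)\ge2n+c_0$, some $y$ has both $\KS(x\cnd y)$ and $\KS(y\cnd x)$ within $c_0$ of~$n$. Take $c$ from Theorem~\ref{thm:main} for $P(n)=2n+c_0$, and suppose that $n\ge2$ and $\KS(x)\ge n+(c+c_0)\log n$. If Vyugin's theorem does not apply, then $\KS(x)<2n+c_0$. This forces $c\log n<n$, so Theorem~\ref{thm:main} applies with $m=n$. Either way, both conditional complexities can be made equal to $n+O(1)$.

\end{document}
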